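\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[sort]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{criterion}{Criterion}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\def\bbE{\mathbb{E}}
\def\bbP{\mathbb{P}}
\def\bbR{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\one{\mathbf{1}}
\def\ind{\perp\!\!\!\perp}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

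\title{\textbf{Minimax rankings of many treatments without common overlap}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hospitals, schools and drug regimens are ranked on a single scale even though each subject could have received only a few of them. The causal parameters known to give reliable rankings are defined on subjects who could have received every treatment, and with many treatments there are often none. We determine how well treatments can be ranked without this common overlap. A ranking has resolution $\delta$ if it puts one treatment above another whenever the first is better by more than $\delta$ at all covariate values. For every known design, every convex outcome model and any number $d$ of treatments, we show that the best resolution attainable with error probability at most $\alpha\le d^{-2}$ equals a cyclic modulus of continuity, up to absolute constants. In the nonparametric model the answer is explicit. The sample size needed for resolution $\delta$ is governed by the worst overlap among $\lfloor 1/\delta\rfloor$ treatments, and if at most $m<d$ treatments at a time are guaranteed to overlap, the limiting resolution is exactly $1/(m+1)$. The optimal estimators are nonlinear, and necessarily so: there are designs in which no weighted mean or stochastic intervention has resolution appreciably better than $1/2$, while the optimum is arbitrarily small. We also obtain optimal scores on the outcome scale, and a conditional version of the theory that needs no knowledge of the propensity scores.
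\end{abstract}

\section{Introduction} \label{sec:intro}

League tables are a common product of studies with many treatments. Provider profiling orders healthcare providers by patient outcomes, although a patient can attend only nearby providers \citep{normand1997}. Personalised randomised trials order drug regimens, although a patient is randomised only among the regimens suitable for them \citep{walker2021, lee2023}. In both settings most propensity scores are exactly zero. The usual analyses fill the gaps by assuming that treatment effects do not vary with covariates. It is natural to ask what a league table can promise when effects do vary.

\bigskip

\citet{mcclean2024} proposed a minimal promise, which they call comparability: a treatment that is better than another at every covariate value should receive the higher score. They showed that, among parameters defined by stochastic interventions, comparability and identification together require a positive fraction of subjects who could receive every treatment. They then gave estimators for trimmed means on that subpopulation. Generalized overlap weights \citep{li2019}, matching weights \citep{yoshida2017} and the common weighting scheme of \citet{goldsmith2024} rely on the same subpopulation.

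\bigskip

This leaves the motivating problem open. With hundreds of providers the common subpopulation is typically empty, and \citet{mcclean2024} list a large or growing number of treatments as a topic for future work. \citet{kramer2026} recently obtained minimax rates for treatment-specific means with many treatments, under sparsity, but they require all propensity scores to be positive. One can compare each pair of treatments on its own overlap, but such comparisons need not be transitive \citep{baker2002}, so they do not define a ranking.

\bigskip

We give a minimax theory of ranking that allows any number of treatments and arbitrary positivity violations. We ask for comparability only when one treatment is better than another by a margin $\delta$, and we call the smallest such margin the \emph{resolution} of a ranking. Our main result, Theorem~\ref{thm:main}, shows that cycles are the only obstruction to a fine resolution. Suppose the treatments can be arranged in a cycle so that, for each link, the data cannot rule out that one treatment beats the next by $\delta$. Then no method reliably does much better than $\delta$. Conversely, one estimator attains the resolution dictated by the worst cycle. The two bounds agree up to absolute constants for every design and every convex outcome model.

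\bigskip

In the nonparametric model this gives an explicit replacement for the common overlap condition. To reach resolution $\delta$, treatments need only overlap $\lfloor 1/\delta\rfloor$ at a time, however many there are, and the size of this overlap determines the required sample size (Theorem~\ref{thm:np}). The gain is out of reach of the parameters listed above, because they are linear in the outcome regression. For example, suppose each subject is randomised within a random list of nine out of very many treatments. The best linear parameter then has resolution no better than about $1/2$, whereas the optimal resolution in large samples is $1/10$.

\bigskip

Our approach builds on two lines of work. Moduli of continuity characterize the minimax risk for one linear functional over a convex class \citep{donoho1991, donoho1994}. They have been used for average treatment effects with limited overlap \citep{armstrong2021} and for choosing between two policies \citep{yata2021}. These problems reduce to a test between two convex hypotheses \citep{goldenshluger2015}. Ranking does not, since every two links of a cycle may be compatible when the whole cycle is not. We instead construct a single forecast that is close to all true convex hypotheses at once (Theorem~\ref{thm:forecast}). The construction is a form of defensive forecasting \citep{vovk2005}. The idea of paying for the number of convex pieces of a model, rather than for its size, also appears in work on interactive decision making \citep{liu2025, chen2025}. We have not found Theorem~\ref{thm:forecast} in the form we need, and we prove it directly.

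\subsection{Structure of the paper}

Section~\ref{sec:setup} introduces the data and assumptions. Section~\ref{sec:resolution} defines resolution and states the minimax theorem. Section~\ref{sec:examples} evaluates it in nonparametric and additive models, and shows that linear parameters are suboptimal. Section~\ref{sec:estimation} constructs the estimators and treats unknown propensity scores. Section~\ref{sec:discussion} discusses limitations. The proofs are in the appendix.

\section{Setup and background} \label{sec:setup}

\subsection{Data, design, and outcome model}

The data are $n\ge3$ iid copies of $(X,A,Y)$, with covariates $X\in\bbR^p$, treatment $A\in\{1,\dots,d\}$ for some $d\ge2$, and outcome $Y\in[0,1]$. Larger outcomes are better. The propensity scores are $\pi_a(X)=\bbP(A=a\mid X)$. We call the distribution $\nu$ of $W=(X,A)$ the \emph{design}, and treat it as known until Section~\ref{sec:unknown}.

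\medskip

Let $Y^a\in[0,1]$ be the potential outcome under treatment $a$, and let $\mu_a(X)=\bbE(Y^a\mid X)$. This is defined even where $\pi_a(X)=0$. Let $\cG$ be the set of measurable functions $g=(g_1,\dots,g_d):\bbR^p\to[0,1]^d$. An \emph{outcome model} is a convex set $\cF\subseteq\cG$ that contains the constant functions. Examples are $\cG$ itself, H\"older classes, additive models, and classes with bounded effect heterogeneity.

\subsection{Mathematical notation}

For $g\in\cG$ we write $g(W)=g_A(X)$ and
\[
\lVert g\rVert^2=\int g^2\,d\nu=\sum_{a=1}^d\bbE\{\pi_a(X)g_a(X)^2\}.
\]
This seminorm ignores $g_a$ wherever $\pi_a=0$. For $\cC\subseteq\cG$, let $\dist(g,\cC)=\inf_{h\in\cC}\lVert g-h\rVert$. For a vector $\psi\in\bbR^d$ and an ordered pair $e=(a,b)$, let $\nabla_e\psi=\psi_a-\psi_b$. Finally, $x_+=\max(x,0)$.

\subsection{Causal assumptions}

We use two standard assumptions and place no condition on the propensity scores.

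\begin{assumption}
\emph{Consistency:} $Y=Y^A$.
\end{assumption}
\begin{assumption}
\emph{Exchangeability:} $Y^a\ind A\mid X$ for every $a$.
\end{assumption}

Together they give $\bbE(Y\mid W)=\mu(W)$. Below, $\sup_\bbP$ ranges over all distributions that satisfy these assumptions and have design $\nu$ and $\mu\in\cF$. Estimators may be randomised.

\section{Resolution and positivity} \label{sec:resolution}

\subsection{Comparability at a given resolution}

Let $\cE$ be the set of ordered pairs of distinct treatments that we wish to compare. We assume it is nonempty and contains $(b,a)$ whenever it contains $(a,b)$. It might consist of all pairs, or of pairs of competing providers. The \emph{margin} of $a$ over $b$ is
\[
\Delta_{ab}(\mu)=\essinf\,\{\mu_a(X)-\mu_b(X)\},
\]
which is a concave function of $\mu$.

\begin{criterion} \label{crit:res}
\textbf{(Resolution)} A vector $\psi\in\bbR^d$ \emph{ranks at resolution $\delta$} if, for all $(a,b)\in\cE$,
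\[
\Delta_{ab}(\mu)>\delta\implies\psi_a>\psi_b.
\]
It \emph{scores at resolution $\delta$} if, for all $(a,b)\in\cE$,
\[
\essinf\,\{\mu_a(X)-\mu_b(X)\}-\delta\ \le\ \psi_a-\psi_b\ \le\ \esssup\,\{\mu_a(X)-\mu_b(X)\}+\delta.
\]
\end{criterion}

Parameters that are $X$-comparable in the sense of \citet{mcclean2024} rank at resolution zero. Scoring is the stronger requirement. It says that each reported difference is within $\delta$ of the range of the conditional effects. In particular, equally good treatments receive scores within $\delta$ of each other. The smallest $\delta\ge0$ that satisfy the two requirements are
\[
\ell(\psi,\mu)=\max_{e\in\cE}\,\Delta_e(\mu)_+\,\one(\nabla_e\psi\le0)
\quad\text{and}\quad
\bar\ell(\psi,\mu)=\max_{e\in\cE}\,\{\Delta_e(\mu)-\nabla_e\psi\}_+,
\]
and $\ell\le\bar\ell$. The \emph{minimax resolution} for ranking with error probability $\alpha\in(0,1)$ is
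\[
R_n(\alpha)=\inf\Big\{\delta\ge0:\ \text{some estimator }\widehat\psi\text{ has }\sup_\bbP\bbP\{\ell(\widehat\psi,\mu)>\delta\}\le\alpha\Big\}.
\]
We define $\bar R_n(\alpha)$ in the same way with $\bar\ell$ in place of $\ell$.

\subsection{An example with three treatments}

Consider three strata, in which the available treatments are $(1,2)$, $(2,3)$ and $(3,1)$. In each stratum, let the first treatment have mean $2/3$ and the second have mean $1/3$. Treatment 1 might beat treatment 2 by $1/3$ in every stratum: this happens if $\mu_1=1$ in the second stratum and $\mu_2=0$ in the third, and neither value is observed. By symmetry, 2 might beat 3 by $1/3$, or 3 might beat 1. Every ranking contradicts one of these three possibilities. Thus no amount of data guarantees a resolution below $1/3$, although each pair of treatments overlaps.

\subsection{The minimax resolution}

A \emph{cycle} $C$ is a sequence of $L\ge2$ distinct treatments $a_1,\dots,a_L$ with $(a_i,a_{i+1})\in\cE$ for all $i$, where indices are taken modulo $L$. We identify $C$ with these $L$ pairs. An \emph{$\epsilon$-configuration} consists of a cycle $C$, a center $g^0\in\cG$, and for each $e\in C$ a function $g^e\in\cF$ with $\lVert g^e-g^0\rVert\le\epsilon$. The \emph{cyclic moduli of continuity} are
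\begin{equation} \label{eq:moduli}
\omega(\epsilon)=\sup\,\min_{e\in C}\Delta_e(g^e)
\qquad\text{and}\qquad
\bar\omega(\epsilon)=\sup\,\frac1{|C|}\sum_{e\in C}\Delta_e(g^e),
\end{equation}
where the suprema are over all $\epsilon$-configurations. They depend only on $\nu$, $\cF$ and $\cE$. The example above is a $0$-configuration with margins $1/3$.

\begin{theorem} \label{thm:main}
\textbf{(Minimax resolution)} Fix any design $\nu$, outcome model $\cF$ and set of comparisons $\cE$. Let $\epsilon_n=\sqrt{\log(1/\alpha)/n}$.
\begin{enumerate}[(i)]
\item If $\alpha\le d^{-2}$, then
\[
\tfrac18\,\omega(\epsilon_n)\le R_n(\alpha)\le5\,\omega(\epsilon_n).
\]
\item If $\alpha\le(nd)^{-2}$, then
\[
\tfrac18\,\bar\omega(\epsilon_n)\le\bar R_n(\alpha)\le6\,\bar\omega(\epsilon_n).
\]
\item The minimax root-mean-squared resolution satisfies
\[
\tfrac16\,\bar\omega(n^{-1/2})\ \le\ \inf_{\widehat\psi}\sup_\bbP\big[\bbE\{\bar\ell(\widehat\psi,\mu)^2\}\big]^{1/2}\ \le\ 10\sqrt{\log(nd)}\ \bar\omega(n^{-1/2}).
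\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is a finite-sample result, and its constants do not depend on the design, the model or the number of treatments. The modulus covers both sources of error: its value at zero reflects lack of identification, and its growth reflects sampling noise. The entropy of $\cF$ plays no role, so $\mu$ itself need not be estimable. Nor does the number of cycles, which can exceed $(d-1)!$.

\medskip

The level $d^{-2}$ in part (i) is of the order that a Bonferroni correction assigns to each comparison. The proof shows that the lower bound holds even if the error probability is controlled only one pair at a time. At conventional levels such as $\alpha=0.05$, the upper bounds still hold with $\log(d/\alpha)$ and $\log(nd/\alpha)$ in place of $\log(1/\alpha)$; see Proposition~\ref{prop:upper}.

\section{Examples} \label{sec:examples}

\subsection{The nonparametric model}

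First we place no restriction on the outcome regression. For $1\le j\le d$, define the \emph{overlap of order $j$} by
\[
\kappa_j=\min_{|S|=j}\ \bbE\Big\{\min_{a\in S}\pi_a(X)\Big\},
\]
where $S$ ranges over sets of treatments. This is nonincreasing in $j$. It is positive exactly when, for every $j$ treatments, a positive fraction of subjects could receive all of them. Common overlap is the condition $\kappa_d>0$.

\begin{theorem} \label{thm:np}
\textbf{(Overlap of order $1/\delta$ is necessary and sufficient)} Let $\cF=\cG$, let $\cE$ contain all pairs, and fix any design.
\begin{enumerate}[(i)]
\item If $\kappa_j>0$, then
\begin{equation} \label{eq:np-modulus}
\bar\omega(\epsilon)\le\frac{\one(j<d)}{j+1}+\epsilon\sqrt{2/\kappa_j}.
\end{equation}
Consequently, for $\delta>1/(j+1)$,
\[
n\kappa_j>\frac{50\log(d/\alpha)}{\{\delta-1/(j+1)\}^2}\implies R_n(\alpha)<\delta.
\]
\item For $2\le j\le d$ and $0<\delta<1/j$,
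\[
n\kappa_j<(1-j\delta)\log\frac1{9\alpha}\implies R_n(\alpha)\ge\delta.
\]
\end{enumerate}
\end{theorem}

To read this result, take $1/(j+1)<\delta<1/j$ with $2\le j\le d$, and $\alpha\le0.05$. Up to factors that depend only on $\delta$, the sample size needed for resolution $\delta$ lies between $\log(1/\alpha)/\kappa_j$ and $\log(d/\alpha)/\kappa_j$. Overlap among more than $j$ treatments is irrelevant. Letting $n$ grow gives the exact limit of what can be learned.

\begin{corollary} \label{cor:limit}
\textbf{(Limiting resolution)} In the setting of Theorem~\ref{thm:np}, suppose $\kappa_1>0$, and let $m$ be the largest $j$ with $\kappa_j>0$. For every $\alpha<1/9$,
\[
\lim_{n\to\infty}R_n(\alpha)=\lim_{n\to\infty}\bar R_n(\alpha)=\frac{\one(m<d)}{m+1}.
\]
\end{corollary}

Resolution zero for all pairs therefore requires common overlap, in agreement with Theorem 1 of \citet{mcclean2024}. However, the loss from weakening that requirement is gradual, and its size does not depend on $d$.

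\begin{remark} \label{rem:geo}
For a general $\cE$, the bound \eqref{eq:np-modulus} holds with the minimum in $\kappa_j$ taken only over vertex sets of paths in $\cE$ with at most $j$ vertices. For instance, let $\cE$ consist of the pairs of providers within distance $s$ of each other. Suppose $\bbE\{\min_{a\in S}\pi_a(X)\}\ge\kappa$ whenever $S$ lies within distance $r$ of some provider. Then $\bar\omega(\epsilon)\le s/r+\epsilon\sqrt{2/\kappa}$. One national league table can thus respect all local comparisons, even if distant providers share no patients.
\end{remark}

\subsection{Personalised lists and the limits of linear parameters}

In the \emph{list design}, $X$ is a uniformly random set of $m$ treatments, where $2\le m<d$, and $A$ is uniform on $X$. This is an idealized personalised randomised trial. Outcome means may depend on the list in an arbitrary way.

\begin{corollary} \label{cor:stairs}
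\textbf{(A staircase of phase transitions)} Consider the list design with $\cF=\cG$ and all pairs. Fix $m$, $\alpha<1/9$, and a non-integer $\beta>1$. If $n=\lceil d^\beta\rceil$ and $d\to\infty$, then $R_n(\alpha)$ and $\bar R_n(\alpha)$ both converge to
\[
\frac1{1+\min(\lfloor\beta\rfloor,m)}.
\]
\end{corollary}

Each pair of treatments appears together on the lists of about $d^{\beta-2}$ subjects, so pairwise comparisons become easy once $\beta>2$. Putting all treatments on one scale is much harder: each further step in resolution multiplies the required sample size by $d$.

\medskip

We call $\psi(\mu)\in\bbR^d$ an \emph{identified linear parameter} if it is an affine function of the values $\mu_c(x)$ with $\pi_c(x)>0$. The coefficients may depend on the design in any way. This class contains every identified mean under a dynamic stochastic intervention determined by the design, including trimmed and smooth trimmed means. It also contains means weighted by functions of the propensity scores, and weighted least squares coefficients.

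\begin{proposition} \label{prop:linear}
\textbf{(Linear parameters are suboptimal)} In the list design, with $\cE$ containing all pairs, every identified linear parameter satisfies
\[
\sup_{\mu\in\cG}\ell\{\psi(\mu),\mu\}\ge\frac{d-m}{2d-m-1}.
\]
\end{proposition}

The bound tends to $1/2$ as $d$ grows. By Corollary~\ref{cor:limit}, $1/2$ is the resolution available when no two treatments overlap at all, whereas the optimum in the list design is $1/(m+1)$. In this design, then, linear parameters gain almost nothing from the overlap that exists. This contrasts with the estimation of one linear functional in Gaussian noise, where affine estimators are nearly minimax \citep{donoho1994}.

\subsection{The additive model}

At the other extreme, let $\cF$ consist of the functions in $\cG$ of the form $g_a(x)=\theta_a+s(x)$. Regard the treatments as an electrical network with conductances $\bbE\{\pi_a(X)\pi_b(X)\}$, and let $\mathcal R$ be the largest effective resistance of a pair in $\cE$.

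\begin{proposition} \label{prop:additive}
\textbf{(No effect heterogeneity)} In the additive model, for $\epsilon>0$,
\[
\min\big(1/2,\ \epsilon\sqrt{\mathcal R}\big)\le\omega(\epsilon)\le\bar\omega(\epsilon)\le2\epsilon\sqrt{\mathcal R}.
\]
\end{proposition}

Here a connected network of pairwise overlaps is enough, as is familiar from fixed-effect regression on networks \citep{jochmans2019}. Theorem~\ref{thm:main} covers this model, the nonparametric model, and every convex model between them.

\section{Estimation} \label{sec:estimation}

\subsection{A forecast that is close to every true hypothesis}

Let $\cC_1,\dots,\cC_K$ be nonempty convex subsets of $\cG$. Start from weights $\lambda_{1k}=1/K$, and for $t=1,\dots,n$ do the following.
\begin{enumerate}
\item Choose $g^{t,k}$ in the $L_2(\nu)$ closure of $\cC_k$, for $k=1,\dots,K$, to minimize
\[
\sum_k\lambda_{tk}\lVert g^{t,k}-g^t\rVert^2,\qquad\text{where}\quad g^t=\sum_k\lambda_{tk}\,g^{t,k}.
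\]
\item Use observation $t$ to update
\[
\lambda_{t+1,k}=\lambda_{tk}\Big[1+\tfrac14\{g^{t,k}(W_t)-g^t(W_t)\}\{Y_t-g^t(W_t)\}\Big].
\]
\end{enumerate}
The output is the \emph{forecast} $\widehat g=n^{-1}\sum_tg^t$. Step 1 is a convex problem. With finitely many strata and polyhedral sets it is a quadratic program.

\begin{theorem} \label{thm:forecast}
\textbf{(Simultaneous closeness)} With probability at least $1-\alpha$,
\[
\dist(\widehat g,\cC_k)^2\le\frac{6\log(K^2/\alpha)}{n}\qquad\text{for every $k$ such that }\mu\in\cC_k.
\]
\end{theorem}

The forecast need not be close to $\mu$, which may be arbitrarily rough. Instead it nearly satisfies each listed convex property of $\mu$. A true hypothesis that is far from the current forecast tends to gain weight in step 2, and since the weights cannot exceed one, this cannot continue for long. The result supplies the common center that the definition \eqref{eq:moduli} requires.

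\subsection{From the forecast to a ranking}

Apply the algorithm to the sets
\[
\cC_{e,r}=\{g\in\cF:\Delta_e(g)\ge r\},\qquad e\in\cE,\quad r\in\{-1,\,-1+1/n,\dots,1\}.
\]
Given a radius $\epsilon$, let $U_e$ be the largest $r$ with $\dist(\widehat g,\cC_{e,r})<\epsilon$, and set $U_e=-1$ if there is none. The $U_e$ are upper confidence bounds for the margins, up to the grid width. We use them in two ways.
\begin{itemize}
\item \emph{Ranking.} Let $\widehat\delta=\max_C\min_{e\in C}U_e$. The pairs with $U_e>\widehat\delta$ contain no cycle, so we can choose $\widehat\psi^{\,\rm rank}$ with $\nabla_e\widehat\psi^{\,\rm rank}>0$ for all of them.
\item \emph{Scores.} Let $\bar\delta=\max_C|C|^{-1}\sum_{e\in C}U_e$, and give each pair $e\in\cE$ the length $U_e-\bar\delta$. Let $\widehat\psi^{\,\rm score}_a$ be the greatest length of a path that starts at $a$, allowing the empty path.
\end{itemize}
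Neither step enumerates cycles. The first needs only checks for acyclicity, and the second is a maximum cycle mean computation \citep{karp1978} followed by a longest path computation.

\begin{proposition} \label{prop:upper}
\textbf{(Guarantees at every level)} Let $\alpha\in(0,1)$.
\begin{enumerate}[(i)]
\item If $n\epsilon^2>6\log\{(nd)^4/\alpha\}$, then with probability at least $1-\alpha$,
\[
\ell(\widehat\psi^{\,\rm rank},\mu)\le\omega(\epsilon)+1/n\qquad\text{and}\qquad\bar\ell(\widehat\psi^{\,\rm score},\mu)\le\bar\omega(\epsilon)+1/n.
\]
\item If $n\epsilon^2>6\log(d^4/\alpha)$, then $R_n(\alpha)\le\omega(\epsilon)$.
\end{enumerate}
\end{proposition}

Part (ii) uses a single level $r$ in place of the grid. In part (i), the proof gives the bounds $(\widehat\delta+1/n)_+$ and $(\bar\delta+1/n)_+$, which can be reported with the league table without evaluating the modulus.

\subsection{Unknown propensity scores} \label{sec:unknown}

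In observational studies the design is unknown, and we can condition on it. Suppose there are $2n$ subjects with fixed values of $(X,A)$ and independent outcomes with means $\mu_A(X)$. Define the margins as minima over the observed covariate values. Under iid sampling these are almost surely at least the population margins, so upper bounds on the resolution carry over to the population.

\medskip

Put the subjects in uniformly random order. Run the algorithm on the first $n$ of them, replacing $\nu$ at step $t$ by the empirical distribution of $(X,A)$ among subjects $t,\dots,2n$. Let $D$ denote the last $n$ design points. Compute the $U_e$ using the empirical distribution of $D$, and let $\omega_D$ and $\bar\omega_D$ be the moduli for that distribution.

\begin{theorem} \label{thm:unknown}
\textbf{(Conditional optimality)} Let $\alpha\le(nd)^{-2}$ and use the radius $\epsilon=7\epsilon_n$. For every $\mu\in\cF$, with probability at least $1-\alpha$ over the ordering and the outcomes,
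\[
\ell(\widehat\psi^{\,\rm rank},\mu)\le8\,\omega_D(\epsilon_n)\qquad\text{and}\qquad\bar\ell(\widehat\psi^{\,\rm score},\mu)\le8\,\bar\omega_D(\epsilon_n).
\]
Conversely, for any fixed set $D$ of $n$ design points, the minimax resolutions based on the outcomes at $D$ are at least $\omega_D(\epsilon_n)/8$ for ranking and $\bar\omega_D(\epsilon_n)/8$ for scoring.
\end{theorem}

With $2n$ subjects and no propensity model, the method therefore matches, up to a constant, the conditional minimax resolution for $n$ subjects. As with other methods that condition on the design, it relies on repeated covariate values or on structure in $\cF$, such as smoothness.

\medskip

When nuisance estimates are available, there is a simpler alternative that reuses existing methods on small sets of treatments. Given numbers $\theta_{S,a}$ for $1\le|S|\le j$ and $a\in S$, define
\begin{equation} \label{eq:glue}
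U_{ab}(\theta)=\min_{1\le|S|\le j}\big(\theta^+_{S,a}-\theta^-_{S,b}\big).
\end{equation}
Here $\theta^\pm_{S,c}=\theta_{S,c}$ if $c\in S$. If $c\notin S$, we use the worst-case values $\theta^+_{S,c}=1$ and $\theta^-_{S,c}=0$, as in \citet{manski1990}.

\begin{proposition} \label{prop:glue}
\textbf{(Combining local analyses)} Suppose that for each $S$ with $1\le|S|\le j$ there is a weight $w_S\ge0$ with $\int w_S\,d\bbP_X=1$ and
\[
\Big|\widehat\theta_{S,a}-\int w_S\,\mu_a\,d\bbP_X\Big|\le s\qquad\text{for all }a\in S.
\]
Then the scores built from $U(\widehat\theta)$ have resolution at most $\one(j<d)/(j+1)+2s$.
\end{proposition}

The weights may be estimated, and they need not agree across sets. For example, $\widehat\theta_{S,a}$ could be a doubly robust estimate of a trimmed or overlap-weighted mean for the treatments in $S$.

\section{Discussion} \label{sec:discussion}

We determined how finely many treatments can be ranked under arbitrary positivity violations. The answer is a cyclic modulus of continuity, and it is attained by a sequential convex procedure. Without restrictions on the outcome regression, overlap among $\lfloor1/\delta\rfloor$ treatments at a time replaces common overlap. Taking advantage of this weaker condition can require nonlinear parameters. The results also have a cautionary side. If two providers share no patients and effects are unrestricted, no league table that compares all pairs can promise a resolution below $1/2$. A useful guarantee then requires either an outcome model or a smaller set of comparisons, and Theorem~\ref{thm:main} quantifies what each of these provides.

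\bigskip

Several questions remain. Our bounds match up to constants only for small $\alpha$. At a fixed level, logarithmic gaps remain in Theorem~\ref{thm:np}, and for a general model we have no matching lower bound beyond the mean-squared statement in Theorem~\ref{thm:main}(iii). With unknown propensity scores our optimality statement is conditional on the design, and a good propensity model may allow a better unconditional resolution. Finally, we have not studied the numerical performance of the estimators.

\appendix

\vspace{0.3in}
\noindent{\LARGE\textbf{Appendix}}

\bigskip
\noindent The proofs are ordered so that each uses only earlier ones:
\begin{itemize}
\item Appendix~\ref{app:est} analyzes the estimators when the design is known.
\item Appendix~\ref{app:minimax} proves the minimax theorems.
\item Appendix~\ref{app:examples} proves the results of Section~\ref{sec:examples} and Proposition~\ref{prop:glue}.
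\end{itemize}

\section{Estimation proofs} \label{app:est}

We prove Theorem~\ref{thm:forecast} in a form that lets the design change from step to step. Subscripts $t$ on norms, inner products and distances refer to $L_2(\nu_t)$.

\begin{lemma} \label{lem:seq}
Let $(\cH_t)$ be a filtration to which $(W_t,Y_t)$ is adapted, with $Y_t\in[0,1]$. Suppose that $W_t$ has conditional distribution $\nu_t$ given $\cH_{t-1}$, and that $\bbE(Y_t\mid\cH_{t-1},W_t)=\mu(W_t)$. Run the algorithm of Section~\ref{sec:estimation} with $\nu_t$ at step $t$. Then, with probability at least $1-\alpha$,
\[
\sum_{t=1}^n\dist_t(g^t,\cC_k)^2\le6\log(K^2/\alpha)\qquad\text{for every $k$ such that }\mu\in\cC_k.
\]
\end{lemma}

\begin{proof}
Suppose the weights at step $t$ are positive and sum to one. The closures of the $\cC_k$ are bounded, closed and convex, and hence weakly compact. The objective in step 1 is continuous and convex, so it has a minimizer. We take the minimizer of least norm, with representatives in $[0,1]$. This is a Borel function of the weights, being the limit of ridge-penalized minimizers, which are continuous in the weights. Since $L_2(\nu_t)$ is separable, the representatives can be taken jointly measurable. We apply the lemma only when $\nu_t$ has finitely many possible values.

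\medskip

A weighted mean minimizes the weighted sum of squared distances. Therefore $(g^t,g^{t,1},\dots,g^{t,K})$ also minimizes $\sum_k\lambda_{tk}\lVert g^{t,k}-g^t\rVert_t^2$ when $g^t$ is left free. It follows that $g^{t,k}$ is the projection of $g^t$ onto the closure of $\cC_k$. Put
\[
u^{t,k}=g^{t,k}-g^t\qquad\text{and}\qquad\xi_{tk}=u^{t,k}(W_t)\{Y_t-g^t(W_t)\}.
\]
Then $\lVert u^{t,k}\rVert_t=\dist_t(g^t,\cC_k)$ and $|\xi_{tk}|\le|u^{t,k}(W_t)|\le1$. Also $\sum_k\lambda_{tk}\xi_{tk}=0$. Hence the new weights $\lambda_{tk}(1+\xi_{tk}/4)$ are again positive and sum to one.

\medskip

Now fix $k$ with $\mu\in\cC_k$. The projection inequality gives $\langle u^{t,k},\mu-g^{t,k}\rangle_t\ge0$. Thus
\[
\bbE(\xi_{tk}\mid\cH_{t-1})=\langle u^{t,k},\mu-g^t\rangle_t\ge\lVert u^{t,k}\rVert_t^2
\qquad\text{and}\qquad
\bbE(\xi_{tk}^2\mid\cH_{t-1})\le\lVert u^{t,k}\rVert_t^2.
\]
For $x\ge-1/4$ we have $(1+x)^{-1}\le1-x+\tfrac43x^2$. Therefore
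\[
\bbE\{(1+\xi_{tk}/4)^{-1}\mid\cH_{t-1}\}\le1-\big(\tfrac14-\tfrac1{12}\big)\lVert u^{t,k}\rVert_t^2\le\exp\big(-\tfrac16\lVert u^{t,k}\rVert_t^2\big).
\]
Iterating this bound shows that
\[
\bbE\bigg\{\frac{\lambda_{1k}}{\lambda_{n+1,k}}\exp\Big(\frac16\sum_{t=1}^n\lVert u^{t,k}\rVert_t^2\Big)\bigg\}\le1.
\]
Since $\lambda_{1k}/\lambda_{n+1,k}\ge1/K$, Markov's inequality shows that the sum exceeds $6\log(K^2/\alpha)$ with probability at most $\alpha/K$. A union bound over $k$ finishes the proof.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:forecast}}

\begin{proof}
Apply Lemma~\ref{lem:seq} with $\nu_t=\nu$. The squared distance to a convex set is a convex function, so $\dist(\widehat g,\cC_k)^2\le n^{-1}\sum_t\dist(g^t,\cC_k)^2$.
\end{proof}

We record the property of the scores that we use repeatedly.

\begin{lemma} \label{lem:potential}
For any real numbers $(U_e)_{e\in\cE}$, the scores are well defined and satisfy $\nabla_e\widehat\psi^{\,\rm score}\ge U_e-\bar\delta$ for all $e\in\cE$. If all $|U_e|\le1$, then $0\le\widehat\psi^{\,\rm score}_a\le2(d-1)$.
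\end{lemma}

\begin{proof}
No cycle has positive length, so the longest walk from $a$ may be taken to be a path. Such a path has at most $d-1$ pairs, each of length at most 2 when all $|U_e|\le1$. Prefixing $(a,b)$ to the longest path from $b$ gives a walk from $a$, so $\widehat\psi^{\,\rm score}_a\ge U_{ab}-\bar\delta+\widehat\psi^{\,\rm score}_b$.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:upper}}

\begin{proof}
(i) The sets $\cC_{e,r}$ are convex because $\Delta_e$ is concave, and nonempty because $\cF$ contains the constants. There are at most $d^2(2n+1)\le(nd)^2$ of them. By Theorem~\ref{thm:forecast}, with probability at least $1-\alpha$,
\begin{equation} \label{eq:good}
\dist(\widehat g,\cC_{e,r})<\epsilon\qquad\text{whenever }r\le\Delta_e(\mu).
\end{equation}
On this event $U_e\ge\Delta_e(\mu)-1/n$ for all $e$. Moreover, for each $e$ there is a $g^e\in\cF$ with $\Delta_e(g^e)\ge U_e$ and $\lVert g^e-\widehat g\rVert<\epsilon$. Any cycle, together with these functions and the center $\widehat g$, is an $\epsilon$-configuration. Hence $\widehat\delta\le\omega(\epsilon)$ and $\bar\delta\le\bar\omega(\epsilon)$.

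\medskip

If $\nabla_e\widehat\psi^{\,\rm rank}\le0$, then $U_e\le\widehat\delta$, and so $\Delta_e(\mu)\le\widehat\delta+1/n$. For the scores, Lemma~\ref{lem:potential} gives $\Delta_e(\mu)-\nabla_e\widehat\psi^{\,\rm score}\le\bar\delta+1/n$. Both moduli are nonnegative, as the constant $1/2$ shows, so the claims follow.

\medskip

(ii) We may assume $\omega(\epsilon)<1$, since $\ell\le1$. Fix $\delta\in(\omega(\epsilon),1]$, and run the algorithm on the sets $\cC_{e,\delta}$, $e\in\cE$, of which there are at most $d^2$. Retain the pairs with $\dist(\widehat g,\cC_{e,\delta})<\epsilon$. A cycle of retained pairs would give $\omega(\epsilon)\ge\delta$, so there is none. We can therefore choose $\widehat\psi$ with $\nabla_e\widehat\psi>0$ for every retained pair. By Theorem~\ref{thm:forecast}, with probability at least $1-\alpha$ every pair with $\Delta_e(\mu)\ge\delta$ is retained, and then $\ell(\widehat\psi,\mu)\le\delta$. Let $\delta$ decrease to $\omega(\epsilon)$.
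\end{proof}

\section{Minimax proofs} \label{app:minimax}

\begin{lemma} \label{lem:modulus}
We have $\min(2\epsilon,1)\le\omega(\epsilon)\le\bar\omega(\epsilon)$. For $c\ge1$, we have $\omega(c\epsilon)\le c\,\omega(\epsilon)$ and $\bar\omega(c\epsilon)\le c\,\bar\omega(\epsilon)$.
\end{lemma}

\begin{proof}
A minimum is at most a mean, so $\omega\le\bar\omega$. Take a cycle on two treatments, the center $g^0\equiv1/2$, and $s=\min(\epsilon,1/2)$. For each of the two pairs, raise the first treatment by $s$ and lower the second by $s$. This is an $\epsilon$-configuration with margins $2s$. For the last claim, replace each function $g$ in a $c\epsilon$-configuration by $1/2+(g-1/2)/c$. This preserves membership in $\cF$ and divides all distances and margins by $c$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\emph{Upper bounds.} If $\alpha\le d^{-2}$, then $6\log(d^4/\alpha)\le18\log(1/\alpha)<n(5\epsilon_n)^2$. Proposition~\ref{prop:upper}(ii) and Lemma~\ref{lem:modulus} give $R_n(\alpha)\le5\omega(\epsilon_n)$.

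\medskip

If $\alpha\le(nd)^{-2}$, Proposition~\ref{prop:upper}(i) similarly gives $\bar R_n(\alpha)\le5\bar\omega(\epsilon_n)+1/n$. By Lemma~\ref{lem:modulus}, $1/n\le\bar\omega(n^{-1/2})\le\bar\omega(\epsilon_n)$. This proves the upper bound in (ii).

\medskip

For (iii), take $\alpha=(nd)^{-2}$. By Lemma~\ref{lem:potential}, the loss of the scores never exceeds $2d$. Their root-mean-squared loss is therefore at most
\[
6\bar\omega(\epsilon_n)+2/n\le\big\{6\sqrt{2\log(nd)}+2\big\}\,\bar\omega(n^{-1/2})\le10\sqrt{\log(nd)}\ \bar\omega(n^{-1/2}),
\]
where we used $nd\ge6$.

\bigskip

\emph{A likelihood ratio bound.} Take an $\epsilon$-configuration. For $i\in\{0\}\cup C$, let $h^i=1/4+g^i/2$. These functions take values in $[1/4,3/4]$. For $e\in C$, we have $h^e\in\cF$ and $\Delta_e(h^e)=\Delta_e(g^e)/2$. Let $\bbP_i$ be the distribution of the data when $Y^a$ is Bernoulli with mean $h^i_a(X)$, independently of $A$ given $X$. The distribution $\bbP_0$ is only a reference and need not belong to the model.

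\medskip

For $p,q\in[1/4,3/4]$ and $u=p-q$,
\[
\frac{p^3}{q^2}+\frac{(1-p)^3}{(1-q)^2}=1+\frac{3u^2}{q(1-q)}+u^3\Big\{\frac1{q^2}-\frac1{(1-q)^2}\Big\}\le1+24u^2.
\]
Apply this with $u=(g^0-g^e)(W)/2$. The likelihood ratio $\Lambda_e=d\bbP_0/d\bbP_e$ for the whole sample then satisfies
\begin{equation} \label{eq:lr}
\bbE_e(\Lambda_e^3)\le\big(1+6\lVert g^0-g^e\rVert^2\big)^n\le\exp(6n\epsilon^2).
\end{equation}
By H\"older's inequality, every event $B$ satisfies
\begin{equation} \label{eq:holder}
\bbP_e(B)\ge\bbP_0(B)^{3/2}\exp(-3n\epsilon^2).
\end{equation}

\bigskip

\emph{Lower bounds in (i) and (ii).} Let $\epsilon=\epsilon_n/4$, and fix any estimator $\widehat\psi$. We use the identity $\sum_{e\in C}\nabla_e\widehat\psi=0$.

\medskip

For (i), let $0\le\delta<\omega(\epsilon)/2$, and choose a configuration with $\Delta_e(h^e)>\delta$ for all $e\in C$. Put $B_e=\{\nabla_e\widehat\psi\le0\}$. For (ii), let $0\le\delta<\bar\omega(\epsilon)/2$, and choose a configuration with $|C|^{-1}\sum_e\Delta_e(h^e)>\delta$. Put $B_e=\{\Delta_e(h^e)-\nabla_e\widehat\psi>\delta\}$.

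\medskip

In either case the identity shows that at least one $B_e$ always occurs. Hence some $e$ has $\bbP_0(B_e)\ge1/d\ge\alpha^{1/2}$. By \eqref{eq:holder},
\[
\bbP_e(B_e)\ge\alpha^{3/4}\alpha^{3/16}>\alpha.
\]
On $B_e$, the relevant loss at $\mu=h^e$ exceeds $\delta$. Thus $R_n(\alpha)\ge\omega(\epsilon_n/4)/2\ge\omega(\epsilon_n)/8$, and likewise $\bar R_n(\alpha)\ge\bar\omega(\epsilon_n)/8$.

\bigskip

\emph{Lower bound in (iii).} Let $\epsilon=n^{-1/2}/2$ and $\delta<\bar\omega(\epsilon)/2$, and choose a configuration as for (ii). The same identity gives an $e$ with $\bbE_0\{\Delta_e(h^e)-\nabla_e\widehat\psi\}_+\ge\delta$. By Cauchy--Schwarz and \eqref{eq:lr}, $\bbE_e(\Lambda_e^2)\le\{\bbE_e(\Lambda_e)\,\bbE_e(\Lambda_e^3)\}^{1/2}\le e^{3/4}$. A second application of Cauchy--Schwarz gives
\[
\delta\le\bbE_e\{\Lambda_e\,\bar\ell(\widehat\psi,h^e)\}\le e^{3/8}\big[\bbE_e\{\bar\ell(\widehat\psi,h^e)^2\}\big]^{1/2}.
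\]
The claim follows because $\bar\omega(\epsilon)/2\ge\bar\omega(n^{-1/2})/4$ and $4e^{3/8}<6$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:unknown}}

\begin{proof}
Let $\cH_t$ be generated by the identities and outcomes of the first $t$ subjects. Given $\cH_{t-1}$, the next subject is uniform among those remaining, and the outcomes of the remaining subjects are independent of $\cH_{t-1}$. So Lemma~\ref{lem:seq} applies, with $\nu_t$ the empirical distribution of the remaining design points.

\medskip

For $t\le n$, these points include $D$ and number at most $2n$. Hence $\lVert\cdot\rVert_D^2\le2\lVert\cdot\rVert_t^2$. Since $K\le(nd)^2\le1/\alpha$, with probability at least $1-\alpha$ every set $\cC_{e,r}$ that contains $\mu$ satisfies
\[
\dist_D(\widehat g,\cC_{e,r})^2\le\frac2n\sum_{t=1}^n\dist_t(g^t,\cC_{e,r})^2\le36\epsilon_n^2<(7\epsilon_n)^2.
\]
This is \eqref{eq:good} for the design $D$. The rest of the proof of Proposition~\ref{prop:upper}(i) is deterministic, and it gives the bounds $\omega_D(7\epsilon_n)+1/n$ and $\bar\omega_D(7\epsilon_n)+1/n$. Lemma~\ref{lem:modulus}, whose proof applies unchanged, turns these into the stated bounds.

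\medskip

For the converse, the bound \eqref{eq:lr} becomes
\[
\bbE_e(\Lambda_e^3)\le\prod_{w\in D}\big[1+6\{g^0(w)-g^e(w)\}^2\big]\le\exp\big(6n\lVert g^0-g^e\rVert_D^2\big).
\]
The lower bound arguments for Theorem~\ref{thm:main}(i) and (ii) then apply without change.
\end{proof}

\section{Proofs for the examples} \label{app:examples}

\begin{lemma} \label{lem:telescope}
Let $U(\theta)$ be as in \eqref{eq:glue}.
\begin{enumerate}[(i)]
\item For any array $\theta$ and any cycle $C$, we have $|C|^{-1}\sum_{e\in C}U_e(\theta)\le\one(j<d)/(j+1)$.
\item Let $g\in\cG$, and let $\theta_{S,a}(g)=\int w_S\,g_a\,d\bbP_X$ for weights $w_S\ge0$ that integrate to one. Then $\Delta_e(g)\le U_e\{\theta(g)\}$ for all $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $C$ have length $L$. If $L\le j$, take $S$ to be its vertex set. The resulting bounds on the $U_e(\theta)$ telescope to zero.

\medskip

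If $L>j$, then $j<d$. Take $S=\{a_1,\dots,a_j\}$, which excludes $a_0$ and $a_{j+1}$. Then
\[
\sum_{i=0}^{j}U_{a_ia_{i+1}}(\theta)\le(1-\theta_{S,a_1})+\sum_{i=1}^{j-1}(\theta_{S,a_i}-\theta_{S,a_{i+1}})+\theta_{S,a_j}=1.
\]
Sum this over the $L$ rotations of the cycle. Each pair is counted $j+1$ times, which gives the claim.

\medskip

(ii) An essential infimum is at most any weighted average, and $0\le g\le1$. Hence, for every $S$, $\Delta_{ab}(g)\le\int w_S(g_a-g_b)\,d\bbP_X\le\theta^+_{S,a}(g)-\theta^-_{S,b}(g)$.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:glue}}

\begin{proof}
By Lemma~\ref{lem:telescope}(ii), $\Delta_e(\mu)\le U_e(\widehat\theta)+2s$. By Lemma~\ref{lem:telescope}(i), $\bar\delta\le\one(j<d)/(j+1)$. Now apply Lemma~\ref{lem:potential}.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:np}}

\begin{proof}
(i) For $1\le|S|\le j$, let $\kappa_S=\bbE\{\min_{a\in S}\pi_a(X)\}\ge\kappa_j$ and $w_S=\min_{a\in S}\pi_a/\kappa_S$. For $a\in S$, we have $\bbE(w_S^2/\pi_a)\le1/\kappa_S$, with the convention $0/0=0$. By Cauchy--Schwarz,
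\[
|\theta_{S,a}(g)-\theta_{S,a}(g')|\le\kappa_j^{-1/2}\big[\bbE\{\pi_a(g_a-g'_a)^2\}\big]^{1/2}.
\]
Each term in \eqref{eq:glue} involves at most two treatments, so $|U_e\{\theta(g)\}-U_e\{\theta(g')\}|\le\sqrt{2/\kappa_j}\,\lVert g-g'\rVert$. In an $\epsilon$-configuration, Lemma~\ref{lem:telescope}(ii) therefore gives
\[
\Delta_e(g^e)\le U_e\{\theta(g^0)\}+\epsilon\sqrt{2/\kappa_j}.
\]
Averaging over the cycle and using Lemma~\ref{lem:telescope}(i) proves \eqref{eq:np-modulus}. The argument used only sets of consecutive vertices of a cycle, which justifies Remark~\ref{rem:geo}; there one takes $j=\min(d,1+\lfloor r/s\rfloor)$. The sample size bound follows from Proposition~\ref{prop:upper}(ii) with $\epsilon=5\sqrt{\log(d/\alpha)/n}$.

\bigskip

(ii) Let $S=\{a_1,\dots,a_j\}$ attain $\kappa_j$, let $C$ be the cycle on $S$ in this order, and put $\gamma=(1-j\delta)/2$. For each $x$, let $i=i(x)$ be the first index that minimizes $\pi_{a_i}(x)$. Define
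\[
g^0_{a_{i+r}}(x)=1-\gamma-r\delta\qquad\text{for }r=1,\dots,j-1,
\]
and let all other coordinates of $g^0(x)$, including $a_i$, equal $1/2$.

\medskip

Call $M\subseteq C$ a matching if its pairs share no treatment. Define $g^M$ by changing only the coordinate $a_i$ of $g^0(x)$. Set it to $1-\gamma$ if $(a_i,a_{i+1})\in M$, set it to $\gamma=1-\gamma-j\delta$ if $(a_{i-1},a_i)\in M$, and otherwise leave it unchanged. Then $g^M\in\cG$, and $\Delta_e(g^M)=\delta$ for every $e\in M$.

\medskip

Let $\bbP_0$ and $\bbP_M$ be the distributions of the data with Bernoulli outcomes whose means are $g^0$ and $g^M$. An observation is affected by the change only if $A=a_{i(X)}$, which has probability $\kappa_j$. Hence
\[
\bbE_M\Big\{\Big(\frac{d\bbP_0}{d\bbP_M}\Big)^2\Big\}\le\Big\{1+\kappa_j\frac{(1/2-\gamma)^2}{\gamma(1-\gamma)}\Big\}^n\le\exp\Big(\frac{n\kappa_j}{1-j\delta}\Big).
\]
For any estimator, let $B_M$ be the event that $\nabla_e\widehat\psi\le0$ for some $e\in M$. The cycle is a union of at most three matchings, and some $e\in C$ always has $\nabla_e\widehat\psi\le0$. So one of these matchings has $\bbP_0(B_M)\ge1/3$. By Cauchy--Schwarz,
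\[
\bbP_M(B_M)\ge\frac19\exp\Big(-\frac{n\kappa_j}{1-j\delta}\Big)>\alpha.
\]
On $B_M$ we have $\ell(\widehat\psi,g^M)\ge\delta$. Hence $R_n(\alpha)\ge\delta$.
\end{proof}

\subsection*{Proof of Corollaries~\ref{cor:limit} and \ref{cor:stairs}}

\begin{proof}
Proposition~\ref{prop:upper}(i) and \eqref{eq:np-modulus} give, whenever $\kappa_j>0$,
\begin{equation} \label{eq:both}
R_n(\alpha)\le\bar R_n(\alpha)\le\frac{\one(j<d)}{j+1}+5\sqrt{\frac{2\log(nd/\alpha)}{n\kappa_j}}+\frac1n.
\end{equation}
For Corollary~\ref{cor:limit}, use \eqref{eq:both} with $j=m$. If $m<d$, then $\kappa_{m+1}=0$, and Theorem~\ref{thm:np}(ii) gives $R_n(\alpha)\ge1/(m+1)$ for every $n$.

\medskip

In the list design, $\kappa_j=m^{-1}\binom{d-j}{m-j}\big/\binom dm$ for $j\le m$, which is of order $d^{-j}$, and $\kappa_{m+1}=0$. Let $J=\min(\lfloor\beta\rfloor,m)$. Then $n\kappa_J/\log(nd)\to\infty$ and $n\kappa_{J+1}\to0$. Corollary~\ref{cor:stairs} follows from \eqref{eq:both} with $j=J$, and from Theorem~\ref{thm:np}(ii) with $j=J+1$ and any $\delta<1/(J+1)$.
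\end{proof}

\subsection*{Proof of Proposition~\ref{prop:linear}}

\begin{proof}
Let $\delta=(d-m)/(2d-m-1)<1/2$, and suppose the claim fails. Then $\psi_a(\mu)>\psi_b(\mu)$ whenever $\Delta_{ab}(\mu)\ge\delta$. Write $\mu=1/2+u$, where $|u|\le1/2$, and $\psi_a=k_a+\phi_a(u)$, where $\phi_a$ is linear. Apply the assumption to $u$ with the pair $(a,b)$, and to $-u$ with the pair $(b,a)$. Adding the two inequalities removes the constants and gives
\begin{equation} \label{eq:lin}
u_a(x)-u_b(x)\ge\delta\ \text{ for all lists }x\quad\implies\quad\phi_a(u)>\phi_b(u).
\end{equation}
Property \eqref{eq:lin} is preserved by relabeling the treatments and by averaging. So we may assume that $\phi$ is equivariant under relabeling. For $c\in x$, the coefficient of $u_c(x)$ in $\phi_a$ is then $p$ if $c=a$, $q$ if $a\in x\setminus\{c\}$, and $r$ if $a\notin x$. Subtracting the same function from every $\phi_a$, we may take $r=0$.

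\medskip

We now choose $u$ so that the left side of \eqref{eq:lin} holds. Coordinates not mentioned are zero.
\begin{itemize}
\item On lists that contain both $a$ and $b$, or neither, set $u_a=\delta/2$ and $u_b=-\delta/2$. Each of the $N_2=\binom{d-2}{m-2}$ lists that contain both contributes $(p-q)\delta\le(|p|+|q|)\delta$ to $\phi_a-\phi_b$. Lists that contain neither contribute zero.
\item On each of the $N_1=\binom{d-2}{m-1}$ lists that contain $a$ but not $b$, set $u_b=-1/2$, $u_a=-\sgn(p)(1/2-\delta)$, and $u_c=-\sgn(q)/2$ for the other members $c$. The contribution is at most $-(|p|+|q|)(1/2-\delta)$.
\item On each of the $N_1$ lists that contain $b$ but not $a$, set $u_a=1/2$, $u_b=\sgn(p)(1/2-\delta)$, and $u_c=\sgn(q)/2$ for the other members. The same bound holds.
\end{itemize}
Thus $\phi_a(u)-\phi_b(u)\le(|p|+|q|)\{N_2\delta-N_1(1-2\delta)\}$. This is zero, because $N_1/N_2=(d-m)/(m-1)=\delta/(1-2\delta)$. That contradicts \eqref{eq:lin}.
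\end{proof}

\subsection*{Proof of Proposition~\ref{prop:additive}}

\begin{proof}
For $\theta\in\bbR^d$, let
\[
Q(\theta)=\sum_{a<b}\bbE(\pi_a\pi_b)(\theta_a-\theta_b)^2=\bbE\{\operatorname{var}(\theta_A\mid X)\}.
\]
The effective resistance $\mathcal R_e$ is the supremum of $(\nabla_e\theta)^2/Q(\theta)$.

\medskip

If $g,g'\in\cF$ differ by $\theta_a+s(x)$, then $\lVert g-g'\rVert^2\ge Q(\theta)$. Hence $|\Delta_e(g)-\Delta_e(g')|\le\sqrt{\mathcal R}\,\lVert g-g'\rVert$ for $e\in\cE$. In an $\epsilon$-configuration, every $g^e$ is within $2\epsilon$ of a fixed one among them, and the margins of that fixed function sum to zero around the cycle. This proves the upper bound.

\medskip

For the lower bound, let $(a,b)$ attain $\mathcal R$. Take $\theta\in[0,1]^d$ with $\theta_a=1$, $\theta_b=0$ and $Q(\theta)=1/\mathcal R$, interpreting $1/\infty$ as zero. Such a $\theta$ exists because truncating a minimizer of $Q$ to $[0,1]$ does not increase $Q$. Let $t=\min(1/2,\epsilon\sqrt{\mathcal R})$ and
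\[
g^\pm_c(x)=\frac12\pm t\Big\{\theta_c-\sum_l\pi_l(x)\theta_l\Big\}.
\]
Both functions lie in $\cF$ and are at distance $t/\sqrt{\mathcal R}\le\epsilon$ from the constant $1/2$. Since $\Delta_{ab}(g^+)=\Delta_{ba}(g^-)=t$, we obtain $\omega(\epsilon)\ge t$.
\end{proof}

\end{document}
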